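# The exact price of distribution-free conditional quantile inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medarametla and Candès proved that a distribution-free $(1-\alpha)$ confidence interval for the conditional median must be a $(1-\alpha)$ prediction interval, and that every $(1-\alpha/2)$ prediction interval is such a confidence interval. We close this gap for every quantile and every distribution $P$. The optimal length equals the optimal length of a $(1-\alpha)$ prediction set for an explicit "flattened" distribution $P^\sharp$. This is a lower bound at every sample size, and a single procedure with finite-sample validity attains it asymptotically for all $P$. Each earlier bound can be off by an arbitrarily large factor. For symmetric location models we determine when the level $1-\alpha/2$ is optimal, and find the sharp $1/n$ term of the optimal length.

## 1. Setting and previous results

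Fix $q,\alpha\in(0,1)$. The data $\mathcal D=(X_i,Y_i)_{i\le n}$ and the test point $(X,Y)=(X_{n+1},Y_{n+1})$ are i.i.d. from a law $P$ on $\mathbb R^d\times\mathbb R$. We identify laws on $\mathbb R$ with their distribution functions, put $F^{-1}(u)=\inf\{y:F(y)\ge u\}$, and write $|\cdot|$ for Lebesgue measure. The $q$-quantiles of $F$ form the compact interval
$$M(F)=\{m:F(m-)\le q\le F(m)\}.$$
Let $F_x$ be the law of $Y$ given $X=x$, let $M_x=M(F_x)$, and let $S$ be the set of atoms of $P_X$.

A *procedure* uses $\mathcal D$ and an independent uniform random seed to produce sets $\hat C(x)\subset\mathbb R$, with $\mathbf 1\{y\in \hat C(x)\}$ jointly measurable. It is *strongly valid* if
$$\mathbb P\{M_X\subset\hat C(X)\}\ge1-\alpha$$
for all $P$. It is *valid* if this holds for all $P$ whose conditional quantile is almost surely unique. Our lower bounds assume only validity and our procedures are strongly valid, so conventions for nonunique quantiles play no role.

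We study
$$L_n(P,\alpha)=\inf_{\hat C\text{ valid}}\mathbb E_P|\hat C(X)|.$$
The procedure in this infimum may be tailored to $P$, but it must be valid under all laws. For comparison, the optimal prediction length under a known law $Q$ is
$$\operatorname{Pred}(Q,\alpha)=\inf\big\{\mathbb E_Q|C(X,V)|:\ \mathbb P_Q\{Y\notin C(X,V)\}\le\alpha\big\}.$$
Here and below, $V$ is an independent uniform variable.

**Previous results.** Medarametla and Candès [1, Theorems 5 and 6] proved the following for $q=1/2$, with analogues for other $q$.

* If $P_X$ is nonatomic, every valid procedure covers $Y$ with probability at least $1-\alpha$. Hence $L_n(P,\alpha)\ge\operatorname{Pred}(P,\alpha)$.
* Every distribution-free $(1-\alpha/2)$ prediction interval is valid. Such an interval has expected length at least $\operatorname{Pred}(P,\alpha/2)$.

They showed that $\alpha/2$ cannot be increased within their own algorithm, and asked whether a different algorithm can do better.

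To my knowledge these remain the best bounds for this problem. Barber [2] found the asymptotically optimal length for the conditional mean of a *binary* response with nonatomic covariates. Lee and Barber [3] obtained rates for bounded conditional means in terms of the effective support size of $P_X$. Jang and Candès [4] obtain short intervals by changing the target to a local quantile. See [5] for general background.

## 2. New results

### 2.1 What a valid procedure must cover

Let $\mathcal B(F)$ be the set of laws $H$ such that
$$H(y)\le \frac{F(y)}q\quad\text{and}\quad 1-H(y)\le\frac{1-F(y)}{1-q}\qquad\text{for all }y.$$
In economics this is known as the set of possible laws of a posterior $q$-quantile under the prior $F$ [6, 7, 8].

**Theorem 1.** *Let $\hat C$ be valid, let $P$ be arbitrary, and let $S_0\subset S$. Let $(H_x)$ be a probability kernel with $H_x\in\mathcal B(F_x)$ for $x\notin S_0$ and $H_x(M_x)=1$ for $x\in S_0$. Then*
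$$\mathbb E_P\,H_X\big(\hat C(X)^c\big)\le\alpha+\binom{n+1}2\sum_{x\in S\setminus S_0}P_X(\{x\})^2 .$$

Theorem 5 of [1] is the case $S=\emptyset$, $H_x=F_x$.

For $q=1/2$, every law $H$ with $H\le2F$ as measures belongs to $\mathcal B(F)$. Suppose that $S=\emptyset$ and each $F_x$ is continuous, with interquartile interval $Q_x$. Taking $H_x$ to be $F_x$ conditioned on $Q_x^c$ gives
$$\mathbb P\{Y\notin\hat C(X)\}\le\frac\alpha2+\mathbb P\{Y\in Q_X\setminus\hat C(X)\}.$$
Thus *every* valid procedure whose output contains the conditional interquartile interval has predictive coverage at least $1-\alpha/2$.

### 2.2 The optimal length

For a closed interval, possibly empty or unbounded, define
$$\ell(\emptyset,y)=1,\qquad \ell([l,r],y)=\frac{\mathbf 1\{y<l\}}q+\frac{\mathbf 1\{y>r\}}{1-q},\qquad c_F(I)=\int\ell(I,y)\,dF(y).$$
These quantities are at most $K=1/\min(q,1-q)$. Put
$$c_x(I)=\begin{cases}c_{F_x}(I),&x\notin S,\\ \mathbf 1\{M_x\not\subset I\},&x\in S.\end{cases}$$
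Let $\mathcal I$ consist of the empty set and the compact intervals. A *rule* is a measurable map $R:\mathbb R^d\times[0,1)\to\mathcal I$. With $R$ held fixed, write
$$\operatorname{len}(R)=\mathbb E|R(X,V)|,\qquad \operatorname{cost}(R)=\mathbb E\,c_X(R(X,V)),$$
and define
$$\Lambda(\alpha)=\Lambda(P,\alpha)=\inf\{\operatorname{len}(R):\operatorname{cost}(R)\le\alpha\}.$$

Section 4 gives an explicit *flattening* $F^\sharp\in\mathcal B(F)$ of any law $F$. It does not depend on $\alpha$. For the median of a law with unimodal density $f$, one may use the density
$$\min(2f,\kappa),\qquad\text{with $\kappa$ chosen so that the integral is }1. \tag{1}$$
Let $P^\sharp$ have covariate law $P_X$. Its conditional law is $F_x^\sharp$ for $x\notin S$, and uniform on $M_x$ for $x\in S$ (a point mass if $M_x$ is a point).

**Theorem 2 (main theorem).** *For every $P$,*
$$\Lambda(P,\alpha)=\operatorname{Pred}(P^\sharp,\alpha)<\infty .$$

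*(a) For every $n$, $L_n(P,\alpha)\ge\Lambda(P,\alpha)$.*

*(b) There are strongly valid procedures $\hat C_n(x)=\hat R_n(x,V)$, whose definition depends only on $n,d,q,\alpha$, such that for every $P$,*
$$\operatorname{len}(\hat R_n)\to\Lambda(P,\alpha)\quad\text{almost surely}.$$

*(c) If $\mathbb E|Y|^\epsilon<\infty$ for some $\epsilon>0$, then also $\mathbb E|\hat C_n(X)|\to\Lambda(P,\alpha)$. Consequently*
$$\lim_{n\to\infty}L_n(P,\alpha)=\operatorname{Pred}(P^\sharp,\alpha).$$

No density, smoothness or nonatomicity is assumed. The lower bound applies to arbitrary sets, and intervals attain it. An empty output can always be replaced by a single point without changing the length or harming validity. Some tail condition is necessary in (c); see Remark 8.

**Both earlier bounds can be arbitrarily loose.** Take $q=1/2$, $\alpha\le2/3$ and $P_X$ nonatomic. Let $Y=\rho Z$, where $Z$ is standard normal and independent of $(X,\rho)$. Let $\rho$ equal a large number $s$ with probability $3\alpha/4$, and $1$ otherwise. Choose $t$ with $\mathbb P\{|Z|>t\}=\alpha/8$.

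* Suppose $\rho$ is a function of $X$. The rule that returns $\emptyset$ when $\rho=s$, and $[-t,t]$ otherwise, has cost at most $\alpha$. So $\lim L_n\le2t$. A $(1-\alpha/2)$ prediction set must capture mass $\alpha/4$ from the wide component, so $\operatorname{Pred}(P,\alpha/2)\ge\alpha s\sqrt{2\pi}/4$.
* Suppose $\rho$ is independent of $X$. Then $\operatorname{Pred}(P,\alpha)\le2t$. Apply Theorem 1 with $H=\frac{3\alpha}2N(0,s^2)+(1-\frac{3\alpha}2)N(0,1)$. On average a valid procedure must capture a third of $N(0,s^2)$, so $L_n\ge s\sqrt{2\pi}/3$.

### 2.3 When the level $1-\alpha/2$ is optimal

Let $q=1/2$, let $P_X$ be nonatomic, and let $Y=\mu(X)+\varepsilon$ with $\varepsilon$ independent of $X$. Assume that $\varepsilon$ has a finite moment of some positive order. Assume also that it has an even continuous density $f$, which is $C^1$ on $(0,\infty)$ with $f'<0$ there. Put
$$T(t)=\mathbb P\{\varepsilon>t\},\qquad g(a)=2T^{-1}(a/4)\quad(0<a<2).$$
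Then $g(\alpha)$ is the length of the optimal $(1-\alpha/2)$ prediction interval. The function $4T(t)+4tf(t)$ decreases strictly from $2$ to $0$ on $[0,\infty)$. Let $t_0$ be the point where it equals $1$, and let $\alpha_0=4T(t_0)$.

**Theorem 3.** *In this model:*

*(a) If $\alpha\le\alpha_0$, then $\Lambda(\alpha)=g(\alpha)$. If $\alpha>\alpha_0$, then $\Lambda(\alpha)=g(\alpha_0)\frac{1-\alpha}{1-\alpha_0}<g(\alpha)$.*

*(b) If $\alpha<\alpha_0$ and $t=T^{-1}(\alpha/4)$, then*
$$L_n(P,\alpha)=2t+\frac{\alpha(2-\alpha)\,|f'(t)|}{16f(t)^3}\cdot\frac1n+o(1/n).$$
*The expansion is attained by the level $1-\alpha/2$ conformal interval centred at $\mu$, with a randomized rank.*

For Gaussian noise, $\alpha_0\approx0.248$. At conventional levels, therefore, no valid procedure improves on the correctly centred and randomized algorithm of [1], even at order $1/n$. The first example above shows that under heteroscedasticity the improvement can be unbounded. This answers the question of [1]. Section 7 gives a simple conformal algorithm that can realize such improvements.

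## 3. Proof of Theorem 1

We combine the quantile matching construction of Kolotilin and Wolitzky [8] with randomization over small cells, as in [3].

For a law $F$ and $u\in(0,1)$, put
$$a(u)=F^{-1}(qu),\qquad b(u)=F^{-1}(q+(1-q)u). \tag{2}$$
If $H\in\mathcal B(F)$, then $a(u)\le H^{-1}(u)\le b(u)$. Indeed,
$$F(H^{-1}(u))\ge qH(H^{-1}(u))\ge qu,\qquad 1-H(b(u))\le\frac{1-F(b(u))}{1-q}\le1-u.$$

For $x\notin S_0$, let $G_{x,u}=q\delta_{a_x(u)}+(1-q)\delta_{b_x(u)}$, where $a_x,b_x$ are given by (2) for $F_x$. For $x\in S_0$, let $G_{x,u}=F_x$. In both cases
$$\int_0^1G_{x,u}\,du=F_x,\qquad H_x^{-1}(u)\in M(G_{x,u}). \tag{3}$$

Partition $\mathbb R^d$ into the singletons of $S_0$ and the sets $Q\setminus S_0$, where $Q$ ranges over the half-open dyadic cubes of side $2^{-k}$. Attach an independent uniform variable to each cell, and let $U(x)$ be the variable attached to the cell containing $x$. Put $z(x)=H_x^{-1}(U(x))$. Let $P^U$ have marginal $P_X$ and conditional laws $G_{x,U(x)}$.

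Fix $U$ and $\delta\in(0,1)$. The law $(1-\delta)G_{x,U(x)}+\delta\,\delta_{z(x)}$ has the unique $q$-quantile $z(x)$, because its distribution function jumps there from at most $(1-\delta)q$ to at least $(1-\delta)q+\delta$. This perturbation changes the law of $(\mathcal D,X)$ by at most $n\delta$ in total variation. Applying validity and letting $\delta\to0$ gives
$$\mathbb P_{P^U}\{z(X)\notin\hat C(X)\}\le\alpha .$$

Now average over $U$ and condition on $X_1,\dots,X_{n+1}$. Suppose no two covariates outside $S_0$ share a cell. Responses at points of $S_0$ do not depend on $U$. Hence, by (3), the variables $Y_1,\dots,Y_n,z(X)$ are conditionally independent with laws $F_{X_1},\dots,F_{X_n},H_X$. It follows that
$$\mathbb E_PH_X(\hat C(X)^c)\le\alpha+\binom{n+1}2\mathbb P\{X_1,X_2\notin S_0\text{ and they share a cell}\}.$$
As $k\to\infty$, the last event decreases to $\{X_1=X_2\notin S_0\}$. ∎

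## 4. The flattening and the lower bound

For every closed interval $I$ and every $H\in\mathcal B(F)$,
$$\mathbf 1\{M(F)\not\subset I\}\le c_F(I),\qquad H(I^c)\le c_F(I). \tag{4}$$
The first inequality is the observation behind [1, Theorem 6]. A quantile below $l$ forces $F(l-)\ge q$, and a quantile above $r$ forces $1-F(r)\ge1-q$. The second follows from the definition of $\mathcal B(F)$.

### 4.1 Construction of $F^\sharp$

Geometrically, the quantile function of $F^\sharp$ is a taut string between the graphs of the functions $a$ and $b$ in (2). For $\lambda\ge0$ define
$$A(\lambda)=\sup_{0<u<1}\{a(u)-\lambda u\},\qquad B(\lambda)=\inf_{0<u<1}\{b(u)-\lambda u\},\qquad D=A-B .$$
Since $a\le F^{-1}(q)\le b$, these functions are finite and $D(0)\le0$. The function $A$ is convex, $B$ is concave, and both have difference quotients in $[-1,0]$. Also
$$D(\lambda)\ge a(1/3)-b(2/3)+\lambda/3\to\infty .$$
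So the convex function $D$ has a largest zero $\lambda_0\ge0$, and $\{D>0\}=(\lambda_0,\infty)$. Set
$$z_0(u)=A(\lambda_0)+\lambda_0u,\qquad z_-(u)=\inf_{s\ge\lambda_0}\{A(s)+su\},\qquad z_+(u)=\sup_{s\ge\lambda_0}\{B(s)+su\}.$$

**Definition.** $F^\sharp$ is the law of $z(U)$, where $z=z_-+z_+-z_0$ and $U$ is uniform on $(0,1)$.

On $(0,1)$ we have $a\le z_-\le z_0\le z_+\le b$. Therefore $a\le z\le b$, which gives $F^\sharp\in\mathcal B(F)$.

All the suprema and infima can be restricted to rationals, and $\lambda_0$ is the infimum of the rationals at which $D>0$. Hence $x\mapsto F_x^\sharp$ is a measurable kernel.

**Lemma 4.** *For every $\lambda\ge0$,*
$$\inf_{C\text{ Borel}}\{|C|+\lambda F^\sharp(C^c)\}=\inf_{I\in\mathcal I}\{|I|+\lambda c_F(I)\}=\lambda-D(\lambda)^+ .$$

*Proof.* The first expression is at most the second by (4). The second is at most the third: take $I=\emptyset$, or take $I=[a(u),b(v)]$, for which $c_F(I)\le u+1-v$, and optimize over $u,v$. It remains to show that
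$$\lambda F^\sharp(C)-|C|\le D(\lambda)^+\quad\text{for every Borel set }C. \tag{5}$$
The left side is nondecreasing in $\lambda$ and $D(\lambda_0)=0$, so we may assume $\lambda\ge\lambda_0$.

Let $u_\lambda=-A'(\lambda+)$ and $v_\lambda=-B'(\lambda+)$. By convexity of $A$, concavity of $B$, and $D'(\lambda_0+)\ge0$,
$$0\le u_\lambda\le u_{\lambda_0}\le v_{\lambda_0}\le v_\lambda\le1 .$$
Extend $z_\pm$ and $z$ to $[0,1]$ by the same formulas.

The convex function $s\mapsto A(s)+su$ has right derivative $u-u_\lambda$ at $s=\lambda$. So the infimum defining $z_-(u)$ can be restricted to $s\in[\lambda_0,\lambda]$ when $u\ge u_\lambda$, and to $s\ge\lambda$ when $u\le u_\lambda$. At $u=u_\lambda$ it is attained by $s=\lambda$.

Likewise, the supremum defining $z_+(u)$ can be restricted to $s\in[\lambda_0,\lambda]$ when $u\le v_\lambda$, and to $s\ge\lambda$ when $u\ge v_\lambda$. At $u=v_\lambda$ it is attained by $s=\lambda$.

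Applying these facts with $\lambda=\lambda_0$ shows that $z=z_-$ on $[0,v_{\lambda_0}]$ and $z=z_+$ on $[u_{\lambda_0},1]$. For general $\lambda\ge\lambda_0$ we then obtain:

* the difference quotients of $z$ lie in $[0,\lambda]$ on $[u_\lambda,v_\lambda]$;
* they are at least $\lambda$ on $(0,u_\lambda]$ and on $[v_\lambda,1)$;
* $z(u_\lambda)=A(\lambda)+\lambda u_\lambda$ and $z(v_\lambda)=B(\lambda)+\lambda v_\lambda$.

In particular $z$ is nondecreasing. It is locally Lipschitz on $(0,1)$, being the sum of a finite concave function and a finite convex function. Let $E=\{u\in(0,1):z(u)\in C\}$. Then $F^\sharp(C)=|E|$, and change of variables gives $|C|\ge\int_Ez'$. Therefore
$$\lambda F^\sharp(C)-|C|\le\int_0^1(\lambda-z')^+\,du=\int_{u_\lambda}^{v_\lambda}(\lambda-z')\,du=A(\lambda)-B(\lambda).$$
This proves (5). ∎

### 4.2 Duality and proof of Theorem 2(a)

Let $H_x$ be the conditional laws of $P^\sharp$. For every $x$ we have $H_x(I^c)\le c_x(I)$, and
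$$\varphi_x(\lambda):=\inf_{I\in\mathcal I}\{|I|+\lambda c_x(I)\}=\inf_{C\text{ Borel}}\{|C|+\lambda H_x(C^c)\}. \tag{6}$$
For $x\notin S$ this is Lemma 4. For $x\in S$ both sides equal $\min(\lambda,|M_x|)$.

**Lemma 5.** *The function $\Lambda$ is finite and continuous on $(0,\infty)$, and*
$$\Lambda(\alpha)=\operatorname{Pred}(P^\sharp,\alpha)=\max_{\lambda\ge0}\{\mathbb E\varphi_X(\lambda)-\lambda\alpha\}.$$

*Proof.* Let $w$ be either $\Lambda$ or $\operatorname{Pred}(P^\sharp,\cdot)$. It is nonnegative and nonincreasing, and it is convex because we may randomize. It is finite on $(0,\infty)$, because the cost of the constant rule $[-t,t]$ tends to $0$ as $t\to\infty$. So $w$ is continuous there, and taking a subgradient at $\alpha$ gives
$$w(\alpha)=\max_{\lambda\ge0}\Big\{\inf_{p\ge0}[w(p)+\lambda p]-\lambda\alpha\Big\}.$$
The inner infimum is the unconstrained infimum of length plus $\lambda$ times cost (respectively, miscoverage). By (6) it is at least $\mathbb E\varphi_X(\lambda)$.

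For the reverse inequality, note that enlarging a nonempty interval does not increase $c_x$. So the first infimum in (6) may be restricted to the empty set and the intervals with rational endpoints. Enumerate these, and for each $x$ choose the first that comes within $\delta$ of the infimum. This defines a measurable rule whose penalized objective, in either problem, is at most $\mathbb E\varphi_X(\lambda)+\delta$. ∎

Now let $\hat C$ be valid. Theorem 1 with $S_0=S$ gives $\mathbb EH_X(\hat C(X)^c)\le\alpha$. By (6),
$$|\hat C(X)|+\lambda H_X(\hat C(X)^c)\ge\varphi_X(\lambda). \tag{7}$$
Take expectations and maximize over $\lambda$. This proves Theorem 2(a). ∎

**Remark 6 (formula (1)).** The proof of Lemma 5 uses only that $F^\sharp\in\mathcal B(F)$ and the first equality of Lemma 4. For $q=1/2$ and unimodal $f$, the law $H$ with density $h=\min(2f,\kappa)$ has both properties. The first holds because $h\le2f$. For the second, $|C|+\lambda H(C^c)$ is minimized by $C=\{\lambda h>1\}$. This set is either empty or a bounded interval outside which $h=2f$. In both cases $H(C^c)=c_F(\overline C)$.

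**Remark 7 (the almost sure limit is also optimal).** Let $\hat C$ be valid and let $\lambda$ be the maximizer in Lemma 5. Let $\bar L$ be the conditional expectation of $|\hat C(X)|$ given the data and any part of the seed. Conditioning (7) and applying Markov's inequality gives
$$\mathbb P\{\bar L\le\Lambda(\alpha)-\delta\}\le\frac{\lambda\alpha}{\lambda\alpha+\delta}<1$$
for all $n$ and $\delta>0$. So, with no tail assumption, these lengths cannot converge in probability to a constant below $\Lambda(\alpha)$.

## 5. A universally optimal procedure

Call a rule *simple* if it has finitely many nonempty values, each of which has rational endpoints and is taken on a finite union of half-open dyadic boxes in $\mathbb R^d\times[0,1)$. Enumerate the simple rules as $R_1,R_2,\dots$.

Put $N=\lfloor n/2\rfloor$, $\eta=N^{-1/8}$ and $\beta=\alpha q(1-q)/2$. For $n$ below a threshold $n_0(q,\alpha)$ specified below, output $\mathbb R$. Otherwise take two disjoint subsamples $\mathcal D_1,\mathcal D_2$ of size $N$, and attach independent uniforms $V_i$ to the points of $\mathcal D_2$.

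1. Let $\hat S$ be the set of covariate values occurring at least $\sqrt N$ times in $\mathcal D_1$. For $x\in\hat S$, let $\hat F_x$ be the empirical law of the corresponding responses. Let $\hat F_*$ be the empirical law of all responses in $\mathcal D_1$. Put
$$J_x=[\hat F_x^{-1}(q-2\eta),\hat F_x^{-1}(q+2\eta)],\qquad J_*=[\hat F_*^{-1}(\beta),\hat F_*^{-1}(1-\beta)].$$
2. Define $\hat\ell(I,x,y)=\mathbf 1\{J_x\not\subset I\}$ for $x\in\hat S$, and $\hat\ell(I,x,y)=\ell(I,y)$ otherwise.
3. The *candidates* are the $R_j$ with $j\le N$ and $\sup|R_j|\le N^{1/8}$. Accept a candidate if the $\mathcal D_2$-average of $\hat\ell(R_j(X_i,V_i),X_i,Y_i)$ is at most $\alpha-2\eta$.
4. Let $\hat R_n$ be the accepted candidate with the smallest $\mathcal D_2$-average length, breaking ties by index. If none is accepted, let $\hat R_n\equiv J_*$.

### Validity

Let $\Omega_n$ be the event that all of the following hold:

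* $\hat S\subset S$;
* $\hat F_*$ and all $\hat F_x$, $x\in\hat S$, are uniformly within $\eta$ of their population versions;
* for every candidate, the average loss and average length are within $\eta$ of their expectations given $\mathcal D_1$.

The first condition holds almost surely when $N\ge4$, since only atoms repeat. For the second we use the Dvoretzky–Kiefer–Wolfowitz inequality [9]: for $m$ i.i.d. observations, $\mathbb P\{\|\hat F-F\|_\infty>\eta\}\le2e^{-2m\eta^2}$. For the $\hat F_x$ we apply it conditionally on the covariates. For the third we use Hoeffding's inequality. Together these give
$$\mathbb P(\Omega_n^c)\le2\sqrt Ne^{-2N^{1/4}}+2e^{-2N^{3/4}}+2Ne^{-2N^{3/4}/K^2}+2Ne^{-2N^{1/2}} .$$
Choose $n_0$ so that, for $n\ge n_0$, this bound is at most $e^{-N^{1/4}}\le\eta$, and also
$$N\ge4,\qquad 3\eta<\min(q,1-q),\qquad \frac{\beta+\eta}{q(1-q)}\le\alpha-\eta .$$

On $\Omega_n$, every $x\in\hat S$ satisfies
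$$M_x\subset J_x\subset[F_x^{-1}(q-3\eta),F_x^{-1}(q+3\eta)]. \tag{8}$$
Together with (4), this gives $c_x(I)\le\int\hat\ell(I,x,y)\,dF_x(y)$ for all $x$ and $I$. So every accepted rule has cost at most $\alpha-\eta$. The constant rule $J_*$ has cost at most $(\beta+\eta)/(q(1-q))\le\alpha-\eta$.

Hence on $\Omega_n$ we have $\operatorname{cost}(\hat R_n)\le\alpha-\eta$, and in particular $\operatorname{len}(\hat R_n)\ge\Lambda(\alpha)$. By (4), the cost bounds the conditional probability that $M_X\not\subset\hat R_n(X,V)$. Adding $\mathbb P(\Omega_n^c)\le\eta$ proves strong validity.

### Almost sure convergence

Fix $P$ and $\delta>0$. Define $\operatorname{cost}^\circ$ like $\operatorname{cost}$, but using $\mathbf 1\{M_x\not\subset\operatorname{int}I\}$ at atoms. We claim that some simple rule $R$ satisfies
$$\operatorname{len}(R)<\Lambda(\alpha)+\delta,\qquad \operatorname{cost}^\circ(R)<\alpha. \tag{9}$$
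By continuity of $\Lambda$, some rule satisfies these strict inequalities with $\operatorname{cost}$ in place of $\operatorname{cost}^\circ$. Modify it in three steps.

* Enlarge each nonempty value, by a uniformly small amount, to a rational interval containing it in its interior. Now (9) holds and the rule has countably many values.
* Replace all but finitely many values by $\emptyset$. This does not increase the length, and it increases $\operatorname{cost}^\circ$ by an arbitrarily small amount.
* Approximate the level sets of the remaining nonempty values, in $P_X\otimes\mathrm{Leb}$ measure, by disjoint finite unions of dyadic boxes. Lengths and costs are now bounded, so (9) is preserved.

This proves the claim.

Write $\operatorname{cost}^\circ(R)=\alpha-2\gamma$. Choose a finite set $S_1\subset S$ with $KP_X(S\setminus S_1)\le\gamma$, and let $\Omega_n'=\Omega_n\cap\{S_1\subset\hat S\}$. By Hoeffding's inequality, $\mathbb P((\Omega_n')^c)\le2e^{-N^{1/4}}$ for large $n$.

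The outer interval in (8) shrinks to $M_x$ as $n\to\infty$. Both $S_1$ and the range of $R$ are finite. So for large $n$, on $\Omega_n'$, the inclusion $M_x\subset\operatorname{int}I$ implies $J_x\subset I$ for all $x\in S_1$ and all values $I$ of $R$. The expected $\hat\ell$-loss of $R$ given $\mathcal D_1$ is then at most $\alpha-\gamma$.

Once $R$ is a candidate and $3\eta\le\gamma$, it is therefore accepted. For all large $n$ we conclude that
$$\Lambda(\alpha)\le\operatorname{len}(\hat R_n)\le\Lambda(\alpha)+\delta+2\eta\qquad\text{on }\Omega_n'. \tag{10}$$
The Borel–Cantelli lemma, with $\delta\downarrow0$ along a sequence, proves Theorem 2(b).

### Convergence in mean

We always have $\operatorname{len}(\hat R_n)\le N^{1/8}+|J_*|$. If $|J_*|>2t$, then at least $\beta N$ responses in $\mathcal D_1$ exceed $t$ in absolute value. By a union bound and Markov's inequality,
$$\mathbb P\{|J_*|>2t\}\le2^N\,\mathbb P\{|Y|>t\}^{\beta N}\le(t_1/t)^{\epsilon\beta N},\qquad t_1=(2^{1/\beta}\mathbb E|Y|^\epsilon)^{1/\epsilon}. \tag{11}$$
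So $\mathbb E|J_*|^2$ is bounded uniformly over $N\ge3/(\epsilon\beta)$. By Cauchy–Schwarz, the contribution of $(\Omega_n')^c$ to the expected length tends to $0$. With (10) and part (a), this proves Theorem 2(c). ∎

**Remark 8 (a tail condition is needed).** Let $P_X$ be nonatomic, and let $Y$ be independent of $X$ with $\mathbb P\{Y>t\}=1/\log t$ for $t\ge e$. Conditionally on $Y>t$, the density of $Y$ is at most $1/(t\log t)$. By Theorem 1, a valid procedure has expected length at least $(1-\alpha)t\log t$ under this conditional law. All $n$ responses exceed $t$ with probability $(\log t)^{-n}$. Hence $L_n(P,\alpha)\ge(1-\alpha)t(\log t)^{1-n}$ for every $t\ge e$, so $L_n(P,\alpha)=\infty$ for every $n$.

## 6. Proof of Theorem 3

Translating responses and outputs by $\mu(x)$ preserves validity and length, so assume $\mu=0$. For $t=T^{-1}(a/4)$,
$$g'(a)=-\frac1{2f(t)},\qquad g''(a)=\frac{|f'(t)|}{8f(t)^3}>0 .$$

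### Part (a)

By the definition of $t_0$, the density (1) is $h=\min(2f,2f(t_0))$. Let $H$ be its law. By Remark 6, $\Lambda(\alpha)$ is the optimal prediction length for $H$, which the Neyman–Pearson lemma determines.

For $\alpha\le\alpha_0$, the optimal set is $[-t,t]$ with $4T(t)=\alpha$. For $\alpha>\alpha_0$, it is optimal to output $[-t_0,t_0]$ with probability $(1-\alpha)/(1-\alpha_0)$ and $\emptyset$ otherwise. In the latter range the length is linear in $\alpha$, with slope $-2t_0/(1-\alpha_0)=g'(\alpha_0)$. It is thus the tangent to the strictly convex function $g$ at $\alpha_0$, and lies strictly below $g$.

### Part (b): upper bound

Put $\sigma^2=\alpha(2-\alpha)$. We must show that $n(L_n-g(\alpha))\to\sigma^2g''(\alpha)/2$.

Let $j$ be an unbiased random rounding of $\alpha(n+1)/2$ to an adjacent integer. For large $n$ we have $\alpha n/4\le j\le n$. Output $[-\hat r,\hat r]$, where $\hat r$ is the $j$-th largest of $|Y_1|,\dots,|Y_n|$. Under every law, exchangeability bounds the predictive miscoverage by $\mathbb Ej/(n+1)=\alpha/2$. So the procedure is strongly valid by (4).

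Under $P$ its length is $g(2U_{(j)})$, where $U_{(j)}$ is the $j$-th smallest of $n$ independent uniforms. The variable $2U_{(j)}$ has mean $\alpha$ and variance $\sigma^2/n+O(n^{-2})$. It leaves any fixed neighbourhood of $\alpha$ with exponentially small probability. The length has a bounded second moment for large $n$, by the argument for (11). Taylor's theorem therefore gives the expected length
$$g(\alpha)+\frac{\sigma^2g''(\alpha)}{2n}+o(1/n).$$

### Part (b): lower bound

Validity under nearby laws forces the output to fluctuate with the data, and strict convexity makes those fluctuations costly. We quantify this by a Chapman–Robbins type variance bound.

Take valid procedures with expected length $g(\alpha)+e_n\le L_n+n^{-2}$. By Theorem 2(a) and the upper bound, $0\le e_n=O(1/n)$. Let $t=T^{-1}(\alpha/4)>t_0$, $I=[-t,t]$ and $\lambda=1/(2f(t))$. Then $\lambda h>1$ in the interior of $I$, and $\lambda h<1$ outside $I$. Define the following functions of the data:
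$$\xi=\mathbb E[H(\hat C(X)^c)\mid\mathcal D]-\alpha,\qquad \Delta=\mathbb E[H(\hat C(X)\triangle I)\mid\mathcal D],$$
$$\Gamma=\mathbb E[\,|\hat C(X)|\mid\mathcal D]-g(\alpha)+\lambda\xi=\mathbb E\Big[\int_{\hat C(X)\triangle I}|1-\lambda h|\,dy\ \Big|\ \mathcal D\Big]\ge0 .$$
Theorem 1 gives $\mathbb E\xi\le0$, and $\mathbb E\Gamma=e_n+\lambda\mathbb E\xi$. Hence
$$\mathbb E\Gamma\le e_n,\qquad \mathbb E\xi=O(1/n). \tag{12}$$

*Step 1: the output is close to $I$.* Since $f'(t)<0$, there is a constant $C$ such that $H\{|1-\lambda h|\le v\}\le Cv$ for all $v>0$. A set $E$ with $H(E)=p$ therefore has at least half its mass where $|1-\lambda h|>p/(2C)$. So
$$\int_E|1-\lambda h|\,dy\ge \frac{p^2}{4C\|h\|_\infty}.$$
By Jensen's inequality, $\Delta^2\le4C\|h\|_\infty\Gamma$. Since $|\xi|\le\Delta\le1$,
$$\mathbb E\xi^2\le\mathbb E\Delta^2=O(1/n). \tag{13}$$

*Step 2: fluctuations cost length.* Given $\mathcal D$, the output is a randomized prediction set for $H$ with miscoverage $\alpha+\xi$. Therefore $\Gamma\ge\Lambda(\alpha+\xi)-g(\alpha)+\lambda\xi$ whenever $\alpha+\xi>0$. Near $\alpha$ we have $\Lambda=g$, and $g'(\alpha)=-\lambda$. So for each $\delta\in(0,g''(\alpha)/2)$ there is $r>0$ with
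$$e_n\ge\big(g''(\alpha)/2-\delta\big)\,\mathbb E[\xi^2;\,|\xi|\le r]. \tag{14}$$

*Step 3: fluctuations are necessary.* Put
$$\psi=2\cdot\mathbf 1_{I^c}-\alpha,\qquad k=\psi-\frac\alpha{1-\alpha}\mathbf 1_I .$$
Direct calculation gives
$$\int\psi f=0,\qquad\int\psi^2f=\sigma^2,\qquad\int kh=0,\qquad\int_{I^c}kh=\sigma^2 .$$
Fix $s>0$ and let $\theta=s/\sqrt n$. For large $n$, both $f_\theta=(1+\theta\psi)f$ and $h_\theta=(1+\theta k)h$ are densities, and $h_\theta\le2f_\theta$.

Let $P_\theta$ have covariate law $P_X$ and independent response density $f_\theta$. The likelihood ratio of the data is $W=\prod_{i\le n}(1+\theta\psi(Y_i))$. Under $P$,
$$\mathbb EW=1,\qquad \mathbb EW^2\le e^{s^2\sigma^2},\qquad \mathbb EW^4=(1+O(\theta^2))^n=O(1).$$
Apply Theorem 1 under $P_\theta$ with the density $h_\theta$. The law of $X$ is unchanged, so
$$\alpha\ge\mathbb E\big[W\big(\alpha+\xi+\theta\sigma^2-\theta\|k\|_\infty\Delta\big)\big].$$
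By (13) and Cauchy–Schwarz, $\mathbb E[W\Delta]=O(n^{-1/2})$. With (12), this yields
$$\mathbb E[(1-W)\xi]\ge s\sigma^2n^{-1/2}-O(1/n).$$
By Hölder's inequality and (13), the event $\{|\xi|>r\}$ contributes at most
$$\|W-1\|_4\,\mathbb P\{|\xi|>r\}^{3/4}=O(n^{-3/4})$$
to the left side. Cauchy–Schwarz on the remaining part gives
$$\liminf_{n\to\infty} n\,\mathbb E[\xi^2;\,|\xi|\le r]\ge\frac{s^2\sigma^4}{e^{s^2\sigma^2}-1}.$$
Insert this in (14), then let $s\downarrow0$ and $\delta\downarrow0$. We obtain $\liminf ne_n\ge\sigma^2g''(\alpha)/2$. ∎

## 7. A conformal algorithm that realizes the gain

The procedure of Section 5 is designed for generality, and we claim no convergence rate for it. When a fitted model is available, there is a much simpler method.

Let $I_0(x)\subset I_1(x)\subset\dots\subset I_m(x)=\mathbb R$ be closed intervals, possibly empty, fitted independently of $\mathcal D$. For the median, Remark 6 suggests the closures of $\{y:\lambda\min(2\hat f_x(y),\hat\kappa_x)>1\}$ along a grid of $\lambda$, where $\hat f_x$ is a fitted unimodal density. Randomized families are included by appending $V$ to $x$.

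Define the remaining budget and the first nonempty index by
$$s_k=\alpha(n+1)-\sum_{i\le n}\ell(I_k(X_i),Y_i),\qquad k(x)=\min\{k:I_k(x)\neq\emptyset\}.$$

* If $s_k\ge1$ for some $k<k(x)$, output $\hat C(x)=\emptyset$.
* Otherwise let $k_-$ be the first $k\ge k(x)$ with $s_k\ge1/q$, and let $k_+$ be the first $k\ge k(x)$ with $s_k\ge1/(1-q)$. Use $m$ if there is no such index. Output the interval from the left endpoint of $I_{k_-}(x)$ to the right endpoint of $I_{k_+}(x)$.

This adapts conformal risk control [10]. That result assumes a monotone loss, whereas $\ell$ can rise when an empty set becomes nonempty. General nonmonotone losses are treated in [11, 12], with correction terms. Here the structure of $\ell$ gives an exact guarantee.

**Proposition 9.** *This procedure is strongly valid for every $n$. If $\mathbb E\,\ell(I_k(X),Y)\le\alpha-K/n-\gamma$ for some $k$ and $\gamma>0$, then with probability at least $1-e^{-2n\gamma^2/K^2}$ we have $\hat C(x)\subset I_k(x)$ for all $x$.*

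*Proof.* Let $\tau$ be the first $k$ with $\sum_{i\le n+1}\ell(I_k(X_i),Y_i)\le\alpha(n+1)$, or equivalently with $\ell(I_k(X),Y)\le s_k$. It exists because $I_m=\mathbb R$. It is symmetric in the $n+1$ points, so exchangeability gives $\mathbb E\,\ell(I_\tau(X),Y)\le\alpha$. By (4), it suffices to show that
$$\ell(\hat C(X),Y)\le\ell(I_\tau(X),Y).$$

If $\hat C(X)=\emptyset$, then $\tau<k(X)$ and both sides equal $1$.

Otherwise $\tau\ge k(X)$. Suppose $Y$ lies to the left of $\hat C(X)$. Then $k_-<m$, so $s_{k_-}\ge1/q=\ell(I_{k_-}(X),Y)$, and hence $\tau\le k_-$. By nesting, $Y$ lies to the left of $I_\tau(X)$, and both sides equal $1/q$. The case where $Y$ lies to the right is symmetric. If $Y\in\hat C(X)$, the left side is $0$.

For the second claim, Hoeffding's inequality gives $s_k\ge K$ with the stated probability. On that event, $\hat C(x)$ is empty if $k<k(x)$. If $k\ge k(x)$, then either $\hat C(x)$ is empty or $k_-,k_+\le k$. ∎
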